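\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[total={6in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\title{Parametric Thin Flows with Resetting\\beyond Series-Parallel Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fluid queuing model, the derivatives of a dynamic equilibrium are thin flows with resetting. Their labels depend piecewise linearly on the inflow rate. Kaiser proved that on two-terminal series-parallel networks this function has linearly many breakpoints and can be computed in polynomial time. For arbitrary networks, a polynomial-time algorithm is known only for a single inflow rate.

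We treat all inflow rates in all networks. The linear pieces can be listed with polynomial delay. A network with $k\ge1$ non-resetting arcs has at most $3^{k-1}+1$ breakpoints, and this number is attained for every $k$. A refinement of the bound, which is also exact, covers the series-parallel case. On networks of treewidth at most two, the worst case is $\Theta(k^2)$, so the whole function can be computed in polynomial time on this larger class. Planar networks of treewidth three can already have exponentially many breakpoints.
\end{abstract}

\section{Introduction}

The \emph{fluid queuing model} of \citet{V1969} describes traffic that moves through a network over time and waits in front of links whose capacity it exceeds. In a \emph{dynamic equilibrium}, each particle takes a quickest route from the source to the sink. Such an equilibrium is governed by a static problem. At almost every departure time, the derivatives of the earliest arrival times are the labels of a \emph{normalized thin flow with resetting}. This flow lives on the acyclic network $G$ of currently active arcs, in which the arcs with a queue are marked as \emph{resetting}, and its value is the current inflow rate.

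When the inflow rate varies, a single thin flow is not enough to extend an equilibrium. One needs the function $\varrho^G$ that assigns the labels to each flow value. This function is continuous and piecewise linear. We study how many pieces it has and how to compute them.

\paragraph{Related work.}
Thin flows with resetting go back to \citet{KS2011}, who also gave a polynomial-time algorithm for networks without resetting arcs. \citet{CCL2015} added the normalization and proved that the labels exist and are unique. The function $\varrho^G$ was introduced by \citet{K2022}, who used it to construct equilibria for right-monotone inflow rates. For a two-terminal series-parallel network with vertices $V$, arcs $A$, and resetting arcs $A^*$, he proved that $\varrho^G$ has at most $2|A|-|A^*|-|V|+1$ breakpoints and can be computed in polynomial time. He also pointed out that his recursion appears to be limited to these networks.

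Recently, \citet{CCCOOV2026} showed that a thin flow of one given value can be computed in strongly polynomial time in every network. They reduce the problem to a linear exchange market and apply the algorithm of \citet{GV2023}. Their result says nothing about the number of pieces of $\varrho^G$. That number is also different from the number of phases of an equilibrium, which counts changes of $G$ over time and can be exponential \citep{CCO2022} or infinite \citep{MOY2026}.

Several ideas that we use come from static models. \citet{D1965} determined when the direction of a current is forced by the topology of an electrical network, and \citet{GV1985} developed this theme for convex cost flows. Nested Wheatstone networks yield exponentially many breakpoints for minimum cost flows \citep{Z1973} and for Wardrop equilibria \citep{KW2019}. The latter paper also gives an output-polynomial algorithm for all demands. The repeated folding of an interval is a standard way to create many linear pieces in neural networks \citep{MPCB2014,T2016}.

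\paragraph{Our contribution.}
The natural strengthening of Kaiser's theorem would be a polynomial bound for all networks. We show that it is false, and we determine the correct bound. Call an arc \emph{one-way} if no undirected $s$--$t$-path traverses it backward, and \emph{two-way} otherwise. If $c\ge1$ of the non-resetting arcs are one-way and $j$ are two-way, then $\varrho^G$ has at most
\[
(2c-1)\,3^j+1
\]
breakpoints (Theorem~\ref{thm:general}). This is attained for all $c$ and $j$ (Theorem~\ref{thm:tight}). Two-terminal series-parallel networks have $j=0$, and in this case our argument recovers and slightly sharpens Kaiser's bound.

On networks of treewidth at most two, the factor $3^j$ can be replaced by $2j+1$ (Theorem~\ref{thm:tw2}). This class strictly contains the two-terminal series-parallel networks. It includes the Wheatstone network, ladders, and all outerplanar networks. In terms of the number $k=c+j$ of non-resetting arcs, we obtain the following picture. The lower bounds in the two middle rows hold for infinitely many $k$.
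\begin{center}
\begin{tabular}{lll}
networks & largest number of breakpoints & Theorems\\ \hline
two-terminal series-parallel & at most $2k$ & \ref{thm:general}\\
treewidth at most two & between $k^2/8$ and $k^2+1$ & \ref{thm:tw2}, \ref{thm:quadratic}\\
planar, treewidth three & at least $2^{k/2}-1$ & \ref{thm:planar}\\
arbitrary & exactly $3^{k-1}+1$ & \ref{thm:general}, \ref{thm:tight}
\end{tabular}
\end{center}

In every network, the pieces can be listed with polynomial delay (Theorem~\ref{thm:algorithm}). Hence $\varrho^G$ can be computed in polynomial time for treewidth at most two, and in time $3^j$ times a polynomial in general. Among the graph classes that are closed under minors and under gluing along an edge, treewidth two is exactly the limit of polynomial solvability (Corollary~\ref{cor:dichotomy}). The algorithm calls that of \citet{CCCOOV2026}. The bounds on the number of breakpoints do not depend on it.

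\paragraph{Structure of this paper.}
Section~\ref{sec:model} defines thin flows and relates the pieces of $\varrho^G$ to the states of the arcs. The upper bounds are proved in Section~\ref{sec:general} for arbitrary networks and in Section~\ref{sec:tw2} for treewidth two. Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:lower} contains the lower bounds. Open questions are collected in Section~\ref{sec:conclusion}.

\section{The model}\label{sec:model}

A \emph{network} $G=(V,A,A^*)$ consists of an acyclic directed multigraph $(V,A)$ with a source $s$ and a sink $t\ne s$, a set $A^*\subseteq A$ of \emph{resetting} arcs, and capacities $\nu\in\R_{>0}^A$. We put $k:=|A\setminus A^*|$. As in Kaiser's theorem, networks are two-terminal: every vertex, and hence every arc, lies on a directed $s$--$t$-path. (Vertices that cannot reach $t$ carry no flow and do not influence the other labels.) The arcs entering and leaving $U\subseteq V$ form the sets $\delta^-(U)$ and $\delta^+(U)$.

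A \emph{path} is simple and, unless it is called directed, may traverse arcs forward or backward. Treewidth and planarity refer to the underlying simple undirected graph. Since time plays no further role, we omit the primes that usually mark derivatives.

\begin{definition}[Normalized thin flow with resetting; \citealp{CCL2015}]
Let $x\in\R_{\ge0}^A$ be a static $s$--$t$-flow and $\ell\in\R_{\ge0}^V$. For $a=(v,w)$, let $\rho_a:=x_a/\nu_a$ if $a\in A^*$ and $\rho_a:=\max\{\ell_v,x_a/\nu_a\}$ otherwise. The pair $(x,\ell)$ is a \emph{thin flow} if $\ell_w=\min_{a\in\delta^-(w)}\rho_a$ for all $w\ne s$, and $\ell_w=\rho_a$ for all $a=(v,w)$ with $x_a>0$.
\end{definition}

For every flow value $\lambda\ge0$ and every source label $\ell_s\ge0$, a thin flow exists and its labels are unique \citep{CCL2015,K2022}. We write $\varrho(\lambda)=\varrho^G(\lambda)\in\R^V$ for the labels with $\ell_s=1$. A \emph{breakpoint} is a value $\lambda>0$ such that $\varrho$ is not affine on any neighborhood of $\lambda$. Positive multiples of thin flows are thin flows.

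The \emph{state} of a non-resetting arc $a=(v,w)$ is $\sigma_a:=\sgn(\ell_w-\ell_v)$. We call $a$ \emph{empty}, \emph{tight}, or \emph{saturated} if its state is $-1$, $0$, or $1$, respectively. These three words never refer to resetting arcs.

\begin{lemma}[Arc conditions]\label{lem:arcs}
An $s$--$t$-flow $x$ and labels $\ell\ge0$ form a thin flow if and only if the following hold for all $a=(v,w)\in A$.
\begin{enumerate}[label=\textup{(T\arabic*)},nosep]
\item If $a$ is resetting or saturated, then $x_a=\nu_a\ell_w$.
\item If $a$ is tight, then $0\le x_a\le\nu_a\ell_w$.
\item If $a$ is empty, then $x_a=0$.
\item Some arc entering $w$ is not empty.
\end{enumerate}
If the flow value and $\ell_s$ are positive, then all labels of a thin flow are positive.
\end{lemma}

\begin{proof}
For a single arc, the requirement ``$\ell_w\le\rho_a$, with equality if $x_a>0$'' is equivalent to whichever of (T1)--(T3) applies. If it holds, then $\ell_w=\rho_a$ exactly if $a$ is not empty. This proves the equivalence.

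Since $x_a\le\nu_a\ell_w$ on all arcs, every vertex that receives flow has a positive label. This includes $t$. If $a=(v,w)$ satisfies $\ell_w>0$ and $v\ne s$, then either $\ell_v\ge\ell_w$, or $x_a>0$ and $v$ receives flow. Thus positivity propagates from $t$ to all vertices.
\end{proof}

A vector $\sigma\in\{-1,0,1\}^{A\setminus A^*}$ \emph{occurs} at $\lambda>0$ if it is the vector of states for the labels $\varrho(\lambda)$. For such a vector, let $P_\sigma$ be the polyhedron of all $(\lambda,x,\ell)\ge0$ such that $x$ is an $s$--$t$-flow of value $\lambda$, $\ell_s=1$, and every arc $a=(v,w)$ satisfies
\[
\begin{array}{lll}
x_a=\nu_a\ell_w & & \text{if } a\in A^*,\\
x_a=\nu_a\ell_w, & \ell_v\le\ell_w & \text{if } \sigma_a=1,\\
x_a\le\nu_a\ell_w, & \ell_v=\ell_w & \text{if } \sigma_a=0,\\
x_a=0, & \ell_v\ge\ell_w & \text{if } \sigma_a=-1.
\end{array}
\]
The projection of $P_\sigma$ onto $\lambda$ is a closed interval $J_\sigma$. It contains all values at which $\sigma$ occurs.

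\begin{lemma}[Linear pieces]\label{lem:pieces}
The function $\varrho$ is affine on each $J_\sigma$. If $N$ state vectors occur, then $\varrho$ has at most $N-1$ breakpoints.
\end{lemma}

\begin{proof}
Every point of $P_\sigma$ satisfies (T1)--(T3). It also satisfies (T4), since $\sigma$ occurs and each $w\ne s$ is therefore entered by an arc $a$ that is resetting or has $\sigma_a\ge0$. By uniqueness, the projection of $P_\sigma$ onto $(\lambda,\ell)$ is the graph of $\varrho$ over $J_\sigma$. This graph is convex, so $\varrho$ is affine on $J_\sigma$. The $N$ closed intervals cover $(0,\infty)$. A breakpoint is interior to none of them, so it is the right end point of one of them. At least one interval is unbounded.
\end{proof}

\section{Breakpoints in arbitrary networks}\label{sec:general}

We compare two thin flows by the cut argument with which \citet{CCL2015} prove uniqueness and \citet{K2022} proves monotonicity of the labels. The additional point is to keep track of the paths along which a difference of labels can spread. Given two thin flows, an arc is \emph{rigid} if it is resetting, empty in both, or saturated in both.

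\begin{lemma}[Comparison]\label{lem:comparison}
Let $(x,\ell)$ and $(\hat x,\hat\ell)$ be thin flows of values $\lambda$ and $\hat\lambda$, and let $u\in D:=\{v:\ell_v>\hat\ell_v\}$. Let $U$ be the set of vertices that can be reached from $u$ by a path inside $D$ that traverses no rigid arc backward. If $s\notin U$, then $t\in U$ and $\lambda>\hat\lambda$.
\end{lemma}

\begin{proof}
Consider $a=(v,w)\in\delta^+(U)$. Then $w\notin D$. If $a$ is resetting or $\hat\ell_v<\hat\ell_w$, we get $\hat x_a=\nu_a\hat\ell_w\ge\nu_a\ell_w\ge x_a$. Otherwise $\ell_v>\hat\ell_v\ge\hat\ell_w\ge\ell_w$, and $x_a=0$. In both cases $x_a\le\hat x_a$.

Now consider $a=(v,w)\in\delta^-(U)$. Then $a$ is rigid or $v\notin D$. If $a$ is empty for $\hat\ell$, we have $x_a\ge0=\hat x_a$. If not, then $a$ is resetting or saturated for $\ell$. This is clear for a rigid arc, and for a non-resetting arc with $v\notin D$ it follows from $\ell_v\le\hat\ell_v\le\hat\ell_w<\ell_w$. Hence $x_a=\nu_a\ell_w>\nu_a\hat\ell_w\ge\hat x_a$.

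Suppose that $s\notin U$. By (T4), the first vertex of $U$ in a topological order is entered by an arc that is not empty for $\hat\ell$, and this arc lies in $\delta^-(U)$. So the net inflow into $U$ is strictly larger for $x$ than for $\hat x$. Flow conservation yields $t\in U$ and $\lambda>\hat\lambda$.
\end{proof}

For two flow values $0<\lambda<\hat\lambda$, we write
\[
r_v:=\frac{\varrho_v(\hat\lambda)}{\varrho_v(\lambda)}\qquad(v\in V),
\]
and rigidity refers to these two values. Note that $r_s=1$. Part (i) of the next lemma is due to \citet{K2022}.

\begin{lemma}[Paths to the terminals]\label{lem:paths}
Let $v\in V$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item It holds that $1\le r_v\le\hat\lambda/\lambda$.
\item If $r_v>1$, there is a path from $v$ to $t$ on which $r\ge r_v$.
\item If $r_v<\hat\lambda/\lambda$, there is a path from $v$ to $s$ on which $r\le r_v$ and which traverses no rigid arc backward.
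\end{enumerate}
In particular, if $r_u<r_v$, then \textup{(iii)} applies to $u$, \textup{(ii)} applies to $v$, and the two paths are vertex-disjoint.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\hat\Phi$ be thin flows of values $\lambda$ and $\hat\lambda$ with source label $1$. Scaling does not change any state.

For $\theta\ge1$, apply Lemma~\ref{lem:comparison} to $\hat\Phi$ and $\theta\Phi$. The set $D=\{r>\theta\}$ does not contain $s$. Hence each of its vertices is joined to $t$ inside $D$, and $D=\emptyset$ if $\theta=\hat\lambda/\lambda$. Taking $\theta$ slightly below $r_v$ gives (ii).

For $1\le\theta\le\hat\lambda/\lambda$, apply the lemma to $\theta\Phi$ and $\hat\Phi$. As $\theta\lambda\le\hat\lambda$, each vertex of $D=\{r<\theta\}$ reaches $s$ inside $D$ without traversing a rigid arc backward. For $\theta=1$ this forces $D=\emptyset$, which completes (i). Taking $\theta$ slightly above $r_v$ gives (iii).
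\end{proof}

\begin{definition}[One-way arcs]
An arc is \emph{one-way} if no path from $s$ to $t$ traverses it backward, and \emph{two-way} otherwise. We denote the numbers of one-way and two-way arcs in $A\setminus A^*$ by $c$ and $j$, respectively.
\end{definition}

All arcs leaving $s$ are one-way. In a two-terminal series-parallel network every arc is one-way, by induction on the compositions.

Let $\Sigma(\lambda)\in\{-c,\dots,c\}$ be the sum of the states of the one-way non-resetting arcs at $\lambda>0$. We call the non-empty level sets of $\Sigma$ \emph{epochs}. An epoch is \emph{outer} if $|\Sigma|=c$ on it, and \emph{inner} otherwise.

\begin{lemma}[Epochs]\label{lem:epochs}
The state of a one-way non-resetting arc is non-decreasing in $\lambda$. Consequently, every epoch is an interval on which these states are constant. On an outer epoch, only one state vector occurs.
\end{lemma}

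\begin{proof}
If $r_w<r_v$ for an arc $a=(v,w)$, then Lemma~\ref{lem:paths} gives disjoint paths from $w$ to $s$ and from $v$ to $t$. Together with $a$ they form an $s$--$t$-path that traverses $a$ backward. So for a one-way arc, $\varrho_w/\varrho_v$ is non-decreasing.

Let $\lambda<\hat\lambda$ lie in the same outer epoch. Then all arcs leaving $s$ are rigid. A path from $v\ne s$ to $s$ traverses its last arc backward, so Lemma~\ref{lem:paths} forces $r_v=\hat\lambda/\lambda$ for all $v\ne s$. Hence the arcs that are not incident to $s$ keep their states, too.
\end{proof}

\begin{theorem}[Breakpoints in arbitrary networks]\label{thm:general}
If $c=0$, then $\varrho^G$ has no breakpoints. Otherwise it has at most
\[
(2c-1)\,3^j+1\;\le\;3^{k-1}+1
\]
breakpoints. If $j=0$, it has at most $2k-|V_0|$ breakpoints, where $V_0$ is the set of vertices other than $s$ that no resetting arc enters.
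\end{theorem}

\begin{proof}
If $c=0$, there is a single epoch, and it is outer. Otherwise there are at most two outer epochs, with one state vector each, and at most $2c-1$ inner epochs, with at most $3^j$ state vectors each. Now apply Lemma~\ref{lem:pieces} and $2c-1\le3^{c-1}$.

If $j=0$, each epoch has one state vector. By (T4) we have $-k+|V_0|\le\Sigma\le k$, so there are at most $2k-|V_0|+1$ epochs.
\end{proof}

Since $|V_0|\ge|V|-1-|A^*|$, we have $2k-|V_0|\le2|A|-|A^*|-|V|+1$. Thus Kaiser's bound holds whenever the non-resetting arcs are one-way, wherever the resetting arcs may lie.

\section{Breakpoints in networks of treewidth two}\label{sec:tw2}

In a network of treewidth two, a two-way arc can change its state many times, as Theorem~\ref{thm:quadratic} will show. Within an epoch, however, its state turns out to be monotone.

We need some classical facts. A \emph{2-tree} is built from a single edge by repeatedly attaching a new vertex to both ends of an existing edge. The construction can be started from any edge of the 2-tree. A graph with at least two vertices has treewidth at most two if and only if it has no $K_4$ minor, and if and only if it is a spanning subgraph of a 2-tree \citep[see][]{R1974,BLS1999}. We also use the confluence theorem of \citet{D1965} in the following form. \emph{If $qz$ and $e$ are edges of a graph without a $K_4$ minor, then all paths from $q$ to $z$ that contain $e$ traverse it in the same direction.}

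\begin{lemma}[Monotonicity within an epoch]\label{lem:settled}
Let $G$ have treewidth at most two, and let $I$ be an epoch. Then $\varrho_w/\varrho_v$ is monotone on $I$ for every arc $(v,w)$.
\end{lemma}

\begin{proof}
Call a pair $\{u,v\}$ \emph{settled} if $\varrho_u/\varrho_v$ is monotone on $I$. Equivalently, one of the inequalities $r_u\le r_v$ and $r_u\ge r_v$ holds for all $\lambda<\hat\lambda$ in $I$. Let $T$ be a 2-tree on $V$ that contains the underlying graph of $G$, and build it starting from an edge at $s$. We show along this construction that all edges of $T$ are settled. The first edge is settled by Lemma~\ref{lem:paths}(i).

Let $z$ be attached to the settled edge $\{p,q\}$. We have to settle $\{p,z\}$ and $\{q,z\}$. Later attachments do not merge components of the graph without $p$ and $q$. Therefore
\begin{equation}\label{eq:seps}
\text{every $z$--$s$-path in $T$ meets $\{p,q\}$.}
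\end{equation}
Since $T$ has no $K_4$ minor, no component of $T-\{p,q,z\}$ is adjacent to all of $p$, $q$, and $z$. The sink lies in such a component or in $\{p,q,z\}$. Up to exchanging $p$ and $q$, this leaves two cases.

\emph{Case 1: every $z$--$t$-path in $T$ meets $\{p,q\}$.} If $r_z$ were larger than both $r_p$ and $r_q$, Lemma~\ref{lem:paths} would give a $z$--$t$-path that avoids $p$ and $q$. If it were smaller than both, we would get a $z$--$s$-path that avoids them. So $r_z$ always lies between $r_p$ and $r_q$. As $\{p,q\}$ is settled, so are the two new edges.

\emph{Case 2: every $q$--$t$-path in $T$ meets $\{p,z\}$.} We observe that
\begin{equation}\label{eq:link}
\text{a $z$--$s$-path and a $q$--$t$-path in $T$ are never vertex-disjoint.}
\end{equation}
Indeed, if they were, the first would avoid $q$ and the second would avoid $z$, so both would contain $p$. By Lemma~\ref{lem:paths}, it follows that $r_q\le r_z$ always holds. Thus $\{q,z\}$ is settled.

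If $r_p\le r_z$ for all $\lambda<\hat\lambda$ in $I$, then $\{p,z\}$ is settled as well. So fix two values in $I$ with $r_z<r_p$. Lemma~\ref{lem:paths} gives a path in $G$ from $z$ to $s$ that avoids $p$ and traverses no rigid arc backward. By \eqref{eq:seps} it contains $q$. Let $Z$ be its segment from $z$ to $q$. We claim that every arc $a$ of $Z$ is one-way and is traversed backward by $Z$.

If $Z$ has inner vertices, they lie in a component $K$ of $T-\{p,q,z\}$ that is adjacent to $q$ and $z$, and hence not to $p$. We have $s\notin K$ by \eqref{eq:seps} and $t\notin K$ by the assumption of this case. Therefore, whether or not $Z$ has inner vertices, every $s$--$t$-path $\Pi$ through $a$ has a segment between $q$ and $z$ that contains $a$. By \eqref{eq:link}, $\Pi$ visits $q$ before $z$. Since $qz$ is an edge of $T$, Duffin's theorem shows that $\Pi$ and $Z$ traverse $a$ in opposite directions. This holds for every such $\Pi$, and one of them is a directed path. The claim follows.

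So no arc of $Z$ is rigid. These arcs are therefore non-resetting, and being one-way, they have constant states on $I$. Hence all of them are tight throughout $I$. This gives $\varrho_z=\varrho_q$ on $I$, and $\{p,z\}$ is settled because $\{p,q\}$ is.
\end{proof}

\begin{theorem}[Breakpoints for treewidth two]\label{thm:tw2}
If $G$ has treewidth at most two and $c\ge1$, then $\varrho^G$ has at most
\[
(2c-1)(2j+1)+1\;\le\;k^2+1
\]
breakpoints.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:settled}, each of the $j$ two-way non-resetting arcs changes its state at most twice within an epoch. So at most $2j+1$ state vectors occur on each of the at most $2c-1$ inner epochs. The outer epochs contribute at most two more, and Lemma~\ref{lem:pieces} gives the first bound. The second follows from $(2c-1)+(2j+1)=2k$.
\end{proof}

Parallel non-resetting arcs can be merged by adding their capacities, after which $k\le2|V|-3$. Hence the number of breakpoints is also $O(|V|^2)$.

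\section{Computation for all flow values}\label{sec:algorithm}

In this section the capacities are rational. We use Theorem~1 of \citet{CCCOOV2026}, which for our networks states that \emph{$\varrho^G(\lambda)$ can be computed in strongly polynomial time for every given rational $\lambda>0$}. (The maximal thin flows of that paper coincide with normalized thin flows on acyclic networks.) To \emph{compute} $\varrho^G$ means to list its maximal linear pieces.

\begin{theorem}[Labels in arbitrary networks]\label{thm:algorithm}
The pieces of $\varrho^G$ can be listed from left to right in polynomial time per piece. In particular, $\varrho^G$ can be computed in time $3^j$ times a polynomial in the input size, and in polynomial time if $G$ has treewidth at most two.
\end{theorem}

\begin{proof}
The finite end points of the intervals $J_\sigma$ are optimal values of linear programs over the polyhedra $P_\sigma$. So we can compute an integer $M$ of polynomial encoding length that bounds all their numerators and denominators \citep[Chapter~10]{S1986}. Let $E$ be the set of these end points together with $0$. Distinct elements of $E$ differ by at least $M^{-2}$.

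Start with $\lambda_0=0$. Given $\lambda_0\in E$, evaluate $\varrho$ at $\lambda_1:=\lambda_0+M^{-2}/2$ and read off the state vector $\sigma$. As $(\lambda_0,\lambda_1]$ contains no element of $E$, the interval $J_\sigma$ contains $\lambda_0$ and has $\lambda_1$ in its interior. A second evaluation, at $(\lambda_0+\lambda_1)/2$, determines the affine function $\varrho$ on $J_\sigma$. Maximize $\lambda$ over $P_\sigma$. If the program is unbounded, stop. Otherwise replace $\lambda_0$ by the maximum and repeat. Consecutive intervals with the same affine function are merged.

Each iteration takes polynomial time and finds a new state vector. On a piece of $\varrho$, all differences of labels are affine, so each state changes at most twice. Thus at most $2k+1$ iterations have their point $\lambda_1$ in the same piece. The remaining statements follow from Theorems~\ref{thm:general} and~\ref{thm:tw2}.
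\end{proof}

Once the labels are known for some value, a flow that satisfies (T1)--(T3) is found by a maximum flow computation.

\section{Networks with many breakpoints}\label{sec:lower}

For our constructions it is convenient to fix the label of the sink and to vary that of the source. We start with three observations.

First, the labels for source label $\mu>0$ and flow value $\lambda>0$ are $\mu\varrho(\lambda/\mu)$. This function of $(\mu,\lambda)$ is linear on sectors, which are separated by one ray for each breakpoint of $\varrho$. Along a line segment that is transversal to the rays, the labels therefore have a breakpoint exactly at each crossing with one of these rays.

Second, say that a network is of \emph{type} $\kappa$ if all arcs entering $t$ are resetting and their total capacity is $\kappa$. Then $\ell_t=\lambda/\kappa$, and
\[
L(\mu)=L^G(\mu):=\mu\,\varrho^G(\kappa/\mu)
\]
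is the vector of labels with $\ell_s=\mu$ and $\ell_t=1$. It has as many breakpoints as $\varrho^G$. Multiplying all capacities by the same factor does not change $L$. By Lemma~\ref{lem:arcs}, a resetting arc $(v,w)$ of capacity $\kappa$ can be replaced by a network $H$ of type $\kappa$ without changing any label. The vertices of $H$ then receive the labels $\ell_w L^H(\ell_v/\ell_w)$.

Third, let $w$ be entered by resetting arcs of total capacity $C>0$ and by a single non-resetting arc $(v,w)$ of capacity $C'$. If $w$ has outflow $d$, then (T1)--(T4) at $w$ amount to
\begin{equation}\label{eq:median}
\ell_w=\med\Big\{\frac{d}{C+C'},\ \ell_v,\ \frac dC\Big\},
\end{equation}
where $\med$ denotes the median.

\begin{theorem}[Tightness]\label{thm:tight}
For all $c\ge1$ and $j\ge0$, there is a network with $c$ one-way and $j$ two-way non-resetting arcs, and with $c+2j+2$ vertices, for which $\varrho^G$ has exactly $(2c-1)3^j+1$ breakpoints. For $c=1$, this number is $3^{k-1}+1$.
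\end{theorem}

\begin{proof}
We start with a resetting arc $(s,t)$ of capacity $1$, so that $L_t\equiv1$. The network will remain of type $1$, and every vertex $u\ne s$ will have a resetting arc $(s,u)$. A \emph{combination} is a function $F=\sum_{u\ne s}\alpha_uL_u$ of $\mu$ with real coefficients.

Let $F\ne0$ have non-negative coefficients. To \emph{attach} a new vertex $v$ with input $F$ at scale $\eps$, we add a resetting arc $(s,v)$ of capacity $\eps$. For each $u$ with $\alpha_u>0$, we add a resetting arc $(v,u)$ of capacity $\eps\alpha_u$ and reduce the capacity of the resetting arc $(s,u)$ by the same amount. We always take $\eps$ so small that capacities stay positive. The total capacity of the resetting arcs entering an old vertex does not change. So the old vertices keep their labels, provided that $v$ supplies the amount $\eps F$ to them. This remains true if we add a non-resetting arc from $s$ to a new vertex or between two new vertices.

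\emph{The one-way arcs.} Let $[\alpha_1,\beta_1]:=[1,2c]$ and $[\alpha_i,\beta_i]:=[2i-2,2i-1]$ for $2\le i\le c$. For each $i$, attach a vertex $u_i$ with the constant input $\beta_iL_t$ at scale $\eps$, and add a non-resetting arc $(s,u_i)$ of capacity $\eps(\beta_i/\alpha_i-1)$. By \eqref{eq:median}, $L_{u_i}=\med\{\alpha_i,\mu,\beta_i\}$. Hence $L$ has the $2c$ breakpoints $1,\dots,2c$. At these points, the combination
\[
f:=L_{u_1}-\tfrac32-2\sum_{i=2}^c(L_{u_i}-\alpha_i)
\]
takes the values $-\frac12$ and $\frac12$ alternately. Thus the following holds for $N=2c-1$.
\begin{itemize}
\item[$(*)$] There are $N$ disjoint open intervals on which $L$ is affine, and a combination $f$ that takes both signs on each of them.
\end{itemize}

\emph{The two-way arcs.} Assuming $(*)$, we add two vertices and one two-way non-resetting arc so that $2N$ new breakpoints arise and $(*)$ holds for $3N$.

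Write $f=(Q-P)/2$, where $P$ and $Q$ are combinations all of whose coefficients are positive. Put $B:=(P+Q)/2>0$ and $z:=f/B$. On each of the $N$ intervals, $z$ is a quotient of affine functions that takes both signs, so it is strictly monotone. Choose $0<\gamma\le\frac13$ such that $z$ attains all values in $[-\gamma,3\gamma]$ on each interval.

Attach vertices $v$ and $w$ with inputs $P$ and $Q$ at a common scale $\eps$, and add a non-resetting arc $(v,w)$ of capacity $\eps\gamma$. The path $s,w,v,t$ shows that this arc is two-way. If it carries the flow $\eps y$, then conservation at $v$ and $w$ reads $L_v=P+y$ and $L_w=Q-y$. The arc conditions are satisfied by
\[
y=\begin{cases}0&\text{if }z\le0,\\ f&\text{if }0\le z\le\gamma,\\ \gamma Q/(1+\gamma)&\text{if }z\ge\gamma.\end{cases}
\]
Indeed, these values give
\[
g:=\frac{L_w-L_v}2=B\,\phi(z),\qquad\text{where}\quad
\phi(z):=\begin{cases}z&\text{if }z\le0,\\ 0&\text{if }0\le z\le\gamma,\\ (z-\gamma)/(1+\gamma)&\text{if }z\ge\gamma,\end{cases}
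\]
and we have $y\le\gamma B=\gamma L_w$ in the second case and $y=\gamma L_w$ in the third.

The points with $z=0$ and $z=\gamma$ cut each interval into three open parts on which $L$ is affine. Both points are breakpoints, since $g$ vanishes on the middle part and not on the other two. Finally, consider the combination
\[
\hat f:=2g-f+\tfrac\gamma2B=B\,\big(2\phi(z)-z+\tfrac\gamma2\big).
\]
At $z=-\gamma$, $0$, $\gamma$, and $3\gamma$, the last factor equals $-\frac\gamma2$, $\frac\gamma2$, $-\frac\gamma2$, and $\frac{4\gamma}{1+\gamma}-\frac{5\gamma}2\ge\frac\gamma2$, respectively. So $\hat f$ takes both signs on each of the $3N$ parts.

After $j$ steps we have found
\[
2c+2(2c-1)(1+3+\dots+3^{j-1})=(2c-1)3^j+1
\]
breakpoints. By Theorem~\ref{thm:general} there are no others.
\end{proof}

The exponential growth is visible in the label of the sink alone, and it needs only one resetting arc.

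\begin{corollary}[Sink label and a single resetting arc]\label{cor:variants}
Let $j\ge0$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item There is a network with $j+2$ non-resetting arcs for which $\varrho_t$ has at least $3^j+1$ breakpoints.
\item There is a network with $2j+4$ vertices and $|A^*|=1$ for which $\varrho$ has at least $3^j-1$ breakpoints.
\end{enumerate}
\end{corollary}

\begin{proof}
We modify the network of Theorem~\ref{thm:tight} for $c=1$.

(i) The functions $L_u$ with $u\ne s$ are bounded. A combination $F$ with small generic positive coefficients therefore satisfies $0<F\le1$ and has all $3^j+1$ breakpoints of $L$. Attach a vertex $v$ with input $F$ at scale $\eps$, and add a non-resetting arc $(v,t)$ of capacity $\eps$. Give $v$ the label $1$, and send $\eps(1-F)$ along this arc. We obtain a thin flow with $\ell_s=\mu$, $\ell_t=1$, and value $\Lambda(\mu):=1+\eps(1-F(\mu))$. Hence the projective transformation $(\mu,\Lambda)\mapsto(\Lambda/\mu,1/\mu)$ maps the graph of $\Lambda$ into that of $\varrho_t$. It maps corners to corners.

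(ii) Consider $\mu\in[1,2]$, whose interior contains $3^j-1$ breakpoints. Redirect the resetting arcs entering $u_1$ to a new vertex $u'$, and add a resetting arc $(u',u_1)$ with their total capacity. Then $u'$ has the label of $u_1$, and the other labels do not change.

Call each attached pair $\{v,w\}$ a block, and likewise $\{u'\}$ and $\{t\}$. All arcs that enter or leave a block are resetting. So if we multiply the labels in a block by a constant and divide the capacities of all arcs with head in the block by that constant, the same flow remains a thin flow. We do this for the blocks in topological order, with constants so large that the labels increase strictly along every resetting arc except $(u',u_1)$, for all $\mu\in[1,2]$. These arcs can then be declared non-resetting, since they will be saturated.
\end{proof}

One resetting arc is necessary in (ii). If $A^*=\emptyset$, take a thin flow $(x,\ell)$ of value $1$ with $\ell_s=0$. By Lemma~\ref{lem:arcs}, the flow $\lambda x$ is thin with the labels $\max\{1,\lambda\ell_v\}$. So there are at most $|V|-1$ breakpoints.

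We now show that Theorem~\ref{thm:tw2} cannot be extended to treewidth three, and that its bound has the right order. The two networks are drawn in Figure~\ref{fig:networks}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1cm,y=0.9cm]
\node (s) at (0,0) {$s$};
\node (u) at (1.9,1.1) {$u$};
\node (v) at (1.9,-1.1) {$v$};
\node (t) at (3.8,0) {$t$};
\draw[->] (s) to[bend left=12] (u);
\draw[->,dashed] (s) to[bend right=12] (u);
\draw[->,dashed] (s) -- (v);
\draw[->] (u) -- (t);
\draw[->] (v) -- (t);
\draw[->,very thick] (u) -- node[right] {\small$W_{d-1}$} (v);
\begin{scope}[shift={(5.5,0)}]
\node (S) at (0,0) {$s$};
\node (p1) at (1.5,1.1) {$p_1$};
\node (q1) at (1.5,-1.1) {$q_1$};
\node (q2) at (3.2,1.1) {$q_2$};
\node (p2) at (3.2,-1.1) {$p_2$};
\node (p3) at (4.9,1.1) {$p_3$};
\node (q3) at (4.9,-1.1) {$q_3$};
\node (T) at (6.4,0) {$t$};
\foreach \a/\b in {S/p1,q1/p2,q2/p3} {\draw[->,dashed] (\a) -- (\b);}
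\foreach \a/\b in {S/q1,p1/q2,p2/q3} {
  \draw[->] (\a) to[bend left=12] (\b);
  \draw[->,dashed] (\a) to[bend right=12] (\b);}
\foreach \a/\b in {q1/p1,q2/p2,p3/T,q3/T} {\draw[->] (\a) -- (\b);}
\draw[->,very thick] (q3) -- (p3);
\end{scope}
\end{tikzpicture}
\caption{The networks of Theorem~\ref{thm:planar} (left) and Theorem~\ref{thm:quadratic} (right, $N=3$). Solid arcs are resetting and dashed arcs are not. The thick arcs are replaced by subnetworks.}
\label{fig:networks}
\end{figure}

\begin{theorem}[Planar networks of treewidth three]\label{thm:planar}
For every $d\ge0$, there is a planar network of treewidth at most three with $2d+2$ vertices, $5d+1$ arcs, $k=2d$, and capacities of encoding length $O(d)$, for which $\varrho^G$ has at least $2^d-1$ breakpoints. Its underlying graph is a subgraph of a graph obtained by gluing copies of $K_4$ along edges.
\end{theorem}

\begin{proof}
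For $0<\eps\le\frac12$, we construct a network $W_d(\eps)$ of type $1$ such that $L$ has at least $2^d-1$ breakpoints in $(1-\eps,1)$. The network $W_0(\eps)$ is a resetting arc of capacity $1$. For $d\ge1$, put $\gamma:=1-\eps/2$ and take vertices $s,u,v,t$ with
\begin{itemize}[nosep]
\item resetting arcs $(u,v)$, $(u,t)$, and $(v,t)$ of capacity $1$,
\item a resetting arc $(s,u)$ of capacity $1+1/\gamma$,
\item non-resetting arcs $(s,u)$ and $(s,v)$ of capacities $2$ and $1/\gamma-1$, respectively.
\end{itemize}
Replace $(u,v)$ by $W_{d-1}(\eps/4)$. Then halve all capacities, which restores type $1$ and does not affect $L$.

Let $\mu\in[1-\eps,1]$. Before the halving, $v$ has outflow $1$ and $u$ has outflow $1+L_v$. Since $(1+L_v)/(3+1/\gamma)\le\frac12\le\mu$, formula \eqref{eq:median} gives
\[
L_v=\max\{\gamma,\mu\}\qquad\text{and}\qquad L_u=\min\Big\{\mu,\ \frac{\gamma(1+L_v)}{1+\gamma}\Big\}.
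\]
On $[1-\eps,\gamma]$ we have $(L_u,L_v)=(\mu,\gamma)$. The ratio $L_u/L_v$ increases strictly from $(1-\eps)/\gamma\le1-\eps/2$ to $1$. On $[\gamma,1]$ we have $(L_u,L_v)=\big(\gamma(1+\mu)/(1+\gamma),\mu\big)$. The ratio decreases strictly from $1$ to $2\gamma/(1+\gamma)\le1-\eps/4$.

So each breakpoint of the inner network in $(1-\eps/4,1)$ is crossed transversally in both intervals. Together with the breakpoint $\gamma$, we get at least $2(2^{d-1}-1)+1=2^d-1$ breakpoints.

The network $W_d(\frac12)$ has the stated size. Its underlying graph, together with the edge $st$, is contained in the graph obtained by gluing the $K_4$ on $s,u,v,t$ to the corresponding graph for $W_{d-1}$ along $uv$. Gluing along an edge preserves planarity and treewidth at most three.
\end{proof}

\begin{theorem}[Quadratic lower bound for treewidth two]\label{thm:quadratic}
For every odd $N\geq1$, there is a network of treewidth two with $k=4N$ and $4N+2$ vertices for which $\varrho^G$ has at least $k^2/8$ breakpoints.
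\end{theorem}

\begin{proof}
We build a ladder in which the ratio of the labels across the last rung sweeps the same interval $N$ times. Let $p_0=q_0=s$. For $1\le h\le N$, add vertices $p_h$ and $q_h$ with
\begin{itemize}[nosep]
\item non-resetting arcs $(q_{h-1},p_h)$ and $(p_{h-1},q_h)$ of capacity $4$,
\item a resetting arc $(p_{h-1},q_h)$ whose capacity $\eta_h>0$ is chosen below,
\item a resetting arc $(q_h,p_h)$ of capacity $1$.
\end{itemize}
Resetting arcs $(p_N,t)$ and $(q_N,t)$ of capacity $2$ complete a network of type $4$.

We look for thin flows of value $4$ in which $q_h$ has label $y_h$ and $p_h$ has label $y_{h-1}$, where $y_{-1}=y_0=\mu$. The two arcs from $p_{h-1}$ to $q_h$ carry a total of $X_h$, and the tight arc $(q_{h-1},p_h)$ carries $4-X_h$. With $X_{N+1}:=2$, flow conservation reads
\begin{equation}\label{eq:ladder}
X_h+X_{h+1}=4+y_{h-1}\qquad(1\le h\le N).
\end{equation}
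Suppose that $y_h\ge1$ and $0<X_h<4$ for all $h$. Then the arc conditions hold if for each $1\le h\le N$
\begin{equation}\label{eq:switch}
\big(y_h\le y_{h-2}\ \text{ and }\ X_h=\eta_hy_h\big)\qquad\text{or}\qquad\big(y_h=y_{h-2}\ \text{ and }\ X_h\ge\eta_hy_h\big).
\end{equation}

\emph{The stages.} We follow a polygonal path of $N$ segments, called stages. It begins at the solution of \eqref{eq:ladder} with $y\equiv1$, where all $X_h$ lie in $\{2,3\}$. At the beginning of stage $i$, we set $\eta_i:=X_i/y_i$. During stage $i$, we impose \eqref{eq:ladder} together with
\[
X_h=\eta_hy_h\quad(h\le i)\qquad\text{and}\qquad y_h=y_{h-2}\quad(h>i).
\]
The starting point of the stage satisfies these equations. For $h\ge i$, they give
\[
X_h=2+m_hy_{h-1}-m_h'y_h,\qquad\text{where}\quad m_h:=\Big\lceil\frac{N-h+1}2\Big\rceil,\quad m_h':=\Big\lfloor\frac{N-h+1}2\Big\rfloor .
\]
In particular, $(\eta_i+m_i')y_i=2+m_iy_{i-1}$. For $h<i$, they give $y_{h-1}=\eta_hy_h+\eta_{h+1}y_{h+1}-4$. So the solutions form a line, which we parametrize by $y_{i-1}$. Along this line, all $y_h$ increase strictly, including $\mu$, and so does the ratio $y_{i-1}/y_i$. The stage ends when this ratio has grown by the factor $1+\delta$.

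The end of a stage depends continuously on its beginning and on $\delta$, and the two coincide for $\delta=0$. We can therefore fix $\delta>0$ so small that all stages are well defined and $0<X_h<4$ holds throughout.

\emph{The arc conditions.} We verify \eqref{eq:switch} in stage $i$. For $1\le h<i$, the ratio
\[
\frac{y_{h-1}}{y_h}=\eta_h-\frac{4-\eta_{h+1}y_{h+1}}{y_h}
\]
increases, because the last numerator is positive and decreasing. As $y_{i-1}/y_i$ increases too and $y_{-1}=y_0$, the ratio $y_{h-2}/y_h$ increases for every $h\le i$. It equals $1$ at the beginning of stage $h$. Hence the first alternative of \eqref{eq:switch} holds for $h\le i$.

For $h>i$, we have
\[
\frac{X_h}{y_h}=\begin{cases}\dfrac{2+m_hy_i}{y_{i-1}}-m_h'&\text{if $h-i$ is odd,}\\[2ex] \eta_i-\dfrac{h-i}2\Big(\dfrac{y_{i-1}}{y_i}-1\Big)&\text{if $h-i$ is even.}\end{cases}
\]
Both expressions decrease. So $X_h/y_h$ decreases during all stages before stage $h$, at whose beginning it equals $\eta_h$. Hence the second alternative holds for $h>i$, and the path describes the labels $L(\mu)$.

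\emph{The breakpoints.} As $N$ is odd, $y_{N-1}/y_N$ equals $y_{i-1}/y_i$ in the odd stages and its reciprocal in the even stages. It thus moves from $1$ to $1+\delta$ in each odd stage and back in each even stage. Choose $1/(1+\delta)<\theta_1<\dots<\theta_{2N}<1$. Replace the rung $(q_N,p_N)$ by a directed path that consists of non-resetting arcs of capacities $1/\theta_1,\dots,1/\theta_{2N}$, followed by a resetting arc of capacity $1$. This path is of type $1$. Its inner vertices receive the labels $\max\{y_N,\theta_hy_{N-1}\}$, and they contribute $2N$ breakpoints in each stage. This gives $2N^2=k^2/8$ in total. The underlying graph consists of cycles glued along edges, so it has treewidth two.
\end{proof}

\begin{corollary}[Dichotomy]\label{cor:dichotomy}
Let $\mathcal C$ be a class of graphs that is closed under taking minors and under gluing two graphs along an edge. If $K_4\notin\mathcal C$, then $\varrho^G$ has $O(|V|^2)$ breakpoints and can be computed in polynomial time for all networks with underlying graph in $\mathcal C$. If $K_4\in\mathcal C$, then there are such networks with $2^{\Omega(|V|)}$ breakpoints and encoding length polynomial in $|V|$.
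\end{corollary}

\begin{proof}
In the first case, all graphs in $\mathcal C$ have treewidth at most two, and Theorems~\ref{thm:tw2} and~\ref{thm:algorithm} apply. In the second case, $\mathcal C$ contains the graphs of Theorem~\ref{thm:planar}.
\end{proof}

The corollary covers the planar graphs, the graphs of treewidth at most $w$ for any $w\ge2$, and the graphs that exclude a given 3-connected minor.

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined the largest possible number of breakpoints of $\varrho^G$ for given numbers of one-way and two-way non-resetting arcs, and we have shown that the function can be computed with polynomial effort per piece. Polynomial running time extends from two-terminal series-parallel networks to all networks of treewidth two, and it fails for treewidth three. So although each single thin flow is easy to compute, the list of all of them can be exponentially long.

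Some questions remain open. For treewidth two, our bounds differ by a constant factor. For dense networks, we do not know whether the number of breakpoints is at most $2^{O(|V|)}$. Corollary~\ref{cor:dichotomy} does not classify the minor-closed classes that are not closed under gluing. Finally, all our results concern one fixed network of active arcs, and they do not bound the number of phases of a dynamic equilibrium.

\begin{thebibliography}{99}
\small

\bibitem[Brandst\"adt et~al.(1999)]{BLS1999}
A.~Brandst\"adt, V.~B. Le, and J.~P. Spinrad (1999).
\emph{Graph Classes: A Survey}. SIAM.

\bibitem[Cominetti et~al.(2026)]{CCCOOV2026}
R.~Cominetti, J.~Correa, A.~Cristi, N.~Olver, T.~Oosterwijk, and L.~Vargas Koch (2026).
Computing thin flows in dynamic equilibria via linear exchange markets. arXiv:2612.24912.

\bibitem[Cominetti et~al.(2015)]{CCL2015}
R.~Cominetti, J.~Correa, and O.~Larr\'e (2015).
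Dynamic equilibria in fluid queueing networks. \emph{Operations Research} 63, 21--34.

\bibitem[Cominetti et~al.(2022)]{CCO2022}
R.~Cominetti, J.~Correa, and N.~Olver (2022).
Long-term behavior of dynamic equilibria in fluid queuing networks. \emph{Operations Research} 70, 516--526.

\bibitem[Duffin(1965)]{D1965}
R.~J. Duffin (1965).
Topology of series-parallel networks. \emph{Journal of Mathematical Analysis and Applications} 10, 303--318.

\bibitem[Garg and V\'egh(2023)]{GV2023}
J.~Garg and L.~A. V\'egh (2023).
A strongly polynomial algorithm for linear exchange markets. \emph{Operations Research} 71, 487--505.

\bibitem[Granot and Veinott(1985)]{GV1985}
F.~Granot and A.~F. Veinott, Jr. (1985).
Substitutes, complements and ripples in network flows. \emph{Mathematics of Operations Research} 10, 471--497.

\bibitem[Kaiser(2022)]{K2022}
M.~Kaiser (2022).
Computation of dynamic equilibria in series-parallel networks. \emph{Mathematics of Operations Research} 47, 50--71. arXiv:2002.11428.

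\bibitem[Klimm and Warode(2019)]{KW2019}
M.~Klimm and P.~Warode (2019).
Computing all Wardrop equilibria parametrized by the flow demand. \emph{Proceedings of SODA 2019}. arXiv:1805.12383.

\bibitem[Koch and Skutella(2011)]{KS2011}
R.~Koch and M.~Skutella (2011).
Nash equilibria and the price of anarchy for flows over time. \emph{Theory of Computing Systems} 49, 71--97.

\bibitem[Mocq et~al.(2026)]{MOY2026}
L.~Mocq, N.~Olver, and Y.~Yang (2026).
Zeno behavior in Nash flows over time. \url{https://nolver.net/zeno}.

\bibitem[Mont\'ufar et~al.(2014)]{MPCB2014}
G.~Mont\'ufar, R.~Pascanu, K.~Cho, and Y.~Bengio (2014).
On the number of linear regions of deep neural networks. \emph{Advances in Neural Information Processing Systems} 27.

\bibitem[Rose(1974)]{R1974}
D.~J. Rose (1974).
On simple characterizations of $k$-trees. \emph{Discrete Mathematics} 7, 317--322.

\bibitem[Schrijver(1986)]{S1986}
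A.~Schrijver (1986).
\emph{Theory of Linear and Integer Programming}. Wiley.

\bibitem[Telgarsky(2016)]{T2016}
M.~Telgarsky (2016).
Benefits of depth in neural networks. \emph{Proceedings of COLT 2016}.

\bibitem[Vickrey(1969)]{V1969}
W.~S. Vickrey (1969).
Congestion theory and transport investment. \emph{American Economic Review} 59, 251--260.

\bibitem[Zadeh(1973)]{Z1973}
N.~Zadeh (1973).
A bad network problem for the simplex method and other minimum cost flow algorithms. \emph{Mathematical Programming} 5, 255--266.

\end{thebibliography}

\end{document}
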